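# HJB equations in infinite dimensions without regularizing hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masiero proved that semilinear Hamilton–Jacobi–Bellman equations with Lipschitz data, driven by an Ornstein–Uhlenbeck process, have a mild solution that is differentiable along the noise, provided $\operatorname{Im}e^{tA}B\subset\operatorname{Im}Q_t^{1/2}$. We show that this hypothesis can be dropped, even for equations with Lipschitz drift and degenerate multiplicative Lipschitz noise. In the Ornstein–Uhlenbeck case we also treat rougher final data. Hölder data suffice when $e^{tA}$ is analytic, and the range inclusion is exactly the condition under which all bounded continuous data can be treated. For general semigroups, Lipschitz continuity cannot be replaced by any weaker modulus.

## 1. Introduction and results

### 1.1 Setting

Let $W$ be a cylindrical Wiener process in a separable Hilbert space $\Xi$, with its augmented natural filtration. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The following setting contains both the Hilbert and the Banach frameworks of [1].

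**(OU)** $E$ is a separable Banach space, continuously and densely embedded in a separable Hilbert space $H$, possibly $E=H$. The $C_0$-semigroup $S(t)=e^{tA}$ on $H$ restricts to a $C_0$-semigroup on $E$. The operator $B\in L(\Xi,H)$ maps a dense subspace $\Xi_0$ into $E$, with $\Xi_0=\Xi$ if $E=H$. Put
$$K(t)=S(t)B,\qquad Q_t=\int_0^tK(s)K(s)^*ds,\qquad W_A(t)=\int_0^tK(t-r)\,dW_r .$$
Each $Q_t$ has finite trace, and $W_A$ is $E$-valued and continuous in probability. The state process is
$$X^{t,x}_s=S(s-t)x+\int_t^sK(s-r)\,dW_r .$$

Let $P_{t,s}$ be the transition operators, $\mathcal L$ the formal generator, and $G(t,x)$ the diffusion operator, so that $G\equiv B$ in (OU). We study
$$-\partial_tv=\mathcal Lv+\psi(t,x,v,\nabla^Gv),\qquad v(T,\cdot)=\phi. \tag{1.1}$$
In (OU) we always assume that $\phi\in C_b(E)$, and that $\psi$ is Borel, $L$-Lipschitz in $(x,y,z)\in E\times\mathbb R\times\Xi$, and satisfies $|\psi(t,x,0,0)|\le L$.

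**Definition.** A continuous function $u:[0,T]\times E\to\mathbb R$ is a *mild solution* if the following two conditions hold.

1. There is a weakly continuous map $\nabla^Gu:[0,T)\times E\to\Xi$ such that, for all $t<T$, $x\in E$ and $\xi\in\Xi_0$,
$$\lim_{\delta\to0}\frac{u(t,x+\delta G(t,x)\xi)-u(t,x)}{\delta}=\langle\nabla^Gu(t,x),\xi\rangle .$$
2. With $g=\psi(\cdot,\cdot,u,\nabla^Gu)$, we have $\int_t^TP_{t,s}|g(s,\cdot)|(x)\,ds<\infty$ and
$$u(t,x)=P_{t,T}\phi(x)+\int_t^TP_{t,s}g(s,\cdot)(x)\,ds. \tag{1.2}$$

In (OU) we also require $u$ to be bounded, and $\nabla^Bu$ to be bounded on $[0,T']\times E$ for each $T'<T$. This class contains the one used in [1].

Two conditions will appear. The suprema are over $\xi\in\Xi_0$ with $|\xi|\le1$.

**(K)** $k(t):=\sup|K(t)\xi|_E<\infty$ for $0<t\le T$, and $k_1:=\sup\int_0^T|K(s)\xi|_E\,ds<\infty$.

**(R)** $K(t)\Xi\subset Q_t^{1/2}H$ for $0<t\le T$. In this case put $c(t)=\|Q_t^{-1/2}K(t)\|$.

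Condition (K) holds automatically when $E=H$. Condition (R) is the regularizing hypothesis. It is a null controllability property.

### 1.2 Previous results

Masiero [1, Theorems 4.5 and 5.5] treats $\psi=\psi_0(z)+l(t,x)$ and bounded Lipschitz $\phi$. Her standing hypothesis is (R), with $c$ possibly non-integrable at $0$. In the Banach case she also assumes a Schauder basis. The other results I know of fall into four groups.

* **Differentiable coefficients.** No smoothing is needed if all coefficients are Gâteaux differentiable (Fuhrman–Tessitore [2]).
* **Generalized gradients.** For Lipschitz coefficients without smoothing, Fuhrman and Tessitore [3] solve (1.1) with a *generalized* directional gradient. This is a measurable function defined probabilistically along the process, rather than a pointwise derivative.
* **Integrable smoothing.** Continuous data are allowed when $c$ is integrable [4], or when $B=(-A)^{-\alpha}$ with $\alpha<1/2$ [5]. The partial smoothing theory of Gozzi–Masiero [6] and Bolli–de Feo [7] uses a projected form of (R) with an integrable bound $t^{-\gamma}$.
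* **Ellipticity or convexity.** Differentiability along the noise is known under nondegeneracy assumptions, in finite dimensions [8] and for delay equations [9]. It is also known for semiconvex viscosity supersolutions [10].

### 1.3 New results

Let $(Y,Z)=(Y^{t,x},Z^{t,x})$ solve the backward equation (BSDE)
$$Y_s=\phi(X_T)+\int_s^Tf_r\,dr-\int_s^T\langle Z_r,dW_r\rangle,\qquad f_r=\psi(r,X_r,Y_r,Z_r), \tag{1.3}$$
where $X=X^{t,x}$. From now on $v(t,x):=Y^{t,x}_t$.

**Theorem 1.** *In setting (OU), equation (1.1) has at most one mild solution. In each of the following cases $v$ is a mild solution, and $Z_s=\nabla^Bv(s,X_s)$ holds $ds\otimes d\mathbb P$-a.e.*

* *(a) $\phi$ is Lipschitz and (K) holds. Then $|\nabla^Bv(t,x)|\le C\big(1+\operatorname{Lip}(\phi)\,k(T-t)\big)$.*
* *(b) $\phi$ is Hölder continuous with some exponent $\alpha>0$, and $S$ is analytic on $E$.*
* *(c) $\phi\in C_b(E)$ is arbitrary, and (K) and (R) hold. Then $|\nabla^Bv(t,x)|\le C\big(1+(1+\|\phi\|_\infty)\,c(T-t)\big)$, however fast $c$ blows up.*

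Part (a) removes the regularizing hypothesis and the Schauder basis from [1]. Part (c) keeps the regularizing hypothesis and removes the Lipschitz assumption on $\phi$.

**Theorem 2 (sharpness).**

* *(i) If (1.1) has a mild solution for every bounded Lipschitz $\phi$ and every admissible $\psi$ of the form $l(t,x)$, then (K) holds.*
* *(ii) If (1.1) has a mild solution for $\psi=0$ and every $\phi\in C_b(E)$, then (R) holds.*
* *(iii) Let $\omega$ be a concave modulus of continuity with $\omega(r)/r\to\infty$ as $r\downarrow0$. There are a unitary group on $E=H$, a rank-one $B$, and a bounded $\phi$ with modulus $\omega$, such that (1.1) with $\psi=0$ has no mild solution.*
* *(iv) Condition (R) can fail for analytic semigroups. Hence "Hölder" cannot be replaced by "continuous" in Theorem 1(b).*

By (i), the conclusion of the Banach space theorem of [1] already forces (K), so nothing is lost by assuming it.

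The Lipschitz theorem does not depend on the state being Gaussian. Our second setting is the following.

**(M)** $E=H$, $\Xi_0=\Xi$, and $X^{t,x}$ is the mild solution of
$$dX=(AX+F(s,X))\,ds+G(s,X)\,dW,\qquad X_t=x.$$
Here $F$ is Borel, $L$-Lipschitz in $x$, and $|F(t,0)|\le L$. The map $G:[0,T]\times H\to L(\Xi,H)$ is strongly continuous, and $\|G(t,x)\|\le L(1+|x|)$. For some $\kappa\in L^2(0,T)$,
$$\|S(r)G(t,x)\|_{HS}\le\kappa(r)(1+|x|),\qquad \|S(r)(G(t,x)-G(t,x'))\|_{HS}\le\kappa(r)|x-x'|.$$
The function $\psi$ is Borel and $L$-Lipschitz in $(y,z)$, with $|\psi(t,0,0,0)|\le L$. For some $m\ge0$,
$$|\phi(x)-\phi(x')|\le L(1+|x|+|x'|)^m|x-x'|,$$
$$|\psi(t,x,y,z)-\psi(t,x',y,z)|\le L(1+|z|)(1+|x|+|x'|+|y|)^m|x-x'|.$$
In (M), mild solutions are required to satisfy, for some $C$ and $q$,
$$|u(t,x)-u(t,x')|\le C(1+|x|+|x'|)^q|x-x'|. \tag{1.4}$$

**Theorem 3.** *In setting (M), $v$ is the unique mild solution of (1.1), and $Z_s=\nabla^Gv(s,X_s)$ a.e.*

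Thus, for strongly continuous $G$, the generalized gradient of [3] can be replaced by a true directional derivative, which exists at every point and is continuous. In finite dimensions, $Z$ has continuous paths on $[t,T)$ with neither ellipticity nor differentiable coefficients.

Section 7 adds Hamiltonians of arbitrary growth and a verification theorem. As in [1], the Hamiltonian depends only on derivatives along the noise. Controls acting in other directions, as in [6, 7], are not covered.

**Method.** Condition (R) says that an initial displacement $B\xi$ can be reproduced *exactly* by a shift of the noise. It can always be reproduced *approximately*, by a shift concentrated on a short interval $[t,t+\varepsilon]$, and Lipschitz continuity absorbs the error.

Shifting the noise is the idea behind the Bismut–Elworthy formula and coupling by change of measure; see [5, 11] for BSDE versions. The operator $D_\varepsilon$ below, with constant weight, is the usual discrete-time estimator of $Z$ [12]. The uniqueness proof in §4.5 is in the spirit of the generalized Dynkin formula of [13].

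## 2. Standard facts

We use the following facts from [2, 14].

Put $X^{t,x}_s=x$ for $s\le t$. In both settings, $(t,x)\mapsto X^{t,x}$ is continuous into $C([0,T];L^p(\Omega;E))$ for every $p<\infty$, and
$$\sup_s\|X_s^{t,x}\|_p\le C_p(1+|x|),\qquad\sup_s\|X^{t,x}_s-X^{t,x'}_s\|_p\le C_p|x-x'| .$$
In (M) this is the usual contraction argument. In (OU) it follows from the explicit formula, because Gaussian variables that converge in probability converge in every $L^p$. The process has the flow property and is a functional of the increments of $W$ after time $t$. We use predictable versions.

Equation (1.3) has a unique square integrable solution. The $L^p$ norms of $\sup|Y|$ and $(\int|Z|^2)^{1/2}$ grow at most polynomially in $x$.

We also need the usual stability estimate. Let $(Y,Z)$ and $(Y',Z')$ be square integrable solutions on $[a,b]$ with drivers $f$ and $f'$. If $|f-f'|\le L(|Y-Y'|+|Z-Z'|)+\beta$, then
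$$\big\|\sup_{[a,b]}|Y-Y'|\big\|_2+\Big(\mathbb E\int_a^b|Z-Z'|^2ds\Big)^{1/2}\le C\Big(\|Y_b-Y_b'\|_2+\Big\|\int_a^b\beta\,ds\Big\|_2\Big), \tag{2.1}$$
where $C=C(L,T)$.

The function $v$ is deterministic, continuous and of polynomial growth, and $Y_s=v(s,X_s)$ a.s. In (OU), $|v|\le C(1+\|\phi\|_\infty)$.

## 3. A criterion for differentiability

This section applies to both settings. Let $\pi$ be a bounded Borel weight on $[0,1]$. **We take $\pi\equiv1$ unless stated otherwise.**

For $t+\varepsilon<T$, put
$$I(\xi)=\frac1\varepsilon\int_t^{t+\varepsilon}\pi\Big(\frac{r-t}\varepsilon\Big)\langle\xi,dW_r\rangle .$$
For a continuous $u$ of polynomial growth, define $D_\varepsilon u(t,x)\in\Xi$ by
$$\langle D_\varepsilon u(t,x),\xi\rangle=\mathbb E\big[u(t+\varepsilon,X^{t,x}_{t+\varepsilon})\,I(\xi)\big].$$
This expression is continuous in $(t,x)$. For bounded $u$,
$$|D_\varepsilon u|\le\|\pi\|_\infty\,\varepsilon^{-1/2}\|u\|_\infty. \tag{3.1}$$

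Fix $\xi\in\Xi_0$ and $\delta\in\mathbb R$. We compare $X=X^{t,x}$ with two other processes:

* $X'=X^{t,\,x+\delta G(t,x)\xi}$, whose BSDE has solution $(Y',Z')$ and driver $f'$;
* $\tilde X$, which starts from $(t,x)$ and is driven on $[t,t+\varepsilon]$ by $dW_r+\frac\delta\varepsilon\pi(\frac{r-t}\varepsilon)\xi\,dr$.

The Cameron–Martin formula gives
$$\mathbb E\,u(t+\varepsilon,\tilde X_{t+\varepsilon})=\mathbb E\big[u(t+\varepsilon,X_{t+\varepsilon})\,e^{\delta I(\xi)-\delta^2\mathbb EI(\xi)^2/2}\big].$$
Therefore
$$\frac{d}{d\delta}\Big|_{\delta=0}\mathbb E\,u(t+\varepsilon,\tilde X_{t+\varepsilon})=\langle D_\varepsilon u(t,x),\xi\rangle. \tag{3.2}$$

Define the error
$$\mathcal R_\varepsilon(t,x;\xi)=\limsup_{\delta\to0}\frac1{|\delta|}\Big\{\mathbb E\big|v(t+\varepsilon,X'_{t+\varepsilon})-v(t+\varepsilon,\tilde X_{t+\varepsilon})\big|+\mathbb E\int_t^{t+\varepsilon}|f'_s-f_s|\,ds\Big\}.$$
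We have $v(t,x)=\mathbb Ev(t+\varepsilon,X_{t+\varepsilon})+\mathbb E\int_t^{t+\varepsilon}f_s\,ds$, and the same identity holds at the displaced point. Subtracting the two and using (3.2) gives
$$\limsup_{\delta\to0}\Big|\frac{v(t,x+\delta G(t,x)\xi)-v(t,x)}\delta-\langle D_\varepsilon v(t,x),\xi\rangle\Big|\le\mathcal R_\varepsilon(t,x;\xi). \tag{3.3}$$

**Lemma 4.** *Let $u$ be continuous with polynomial growth, and let $\zeta:[0,T)\times E\to\Xi$. Suppose that $\langle D_\varepsilon u,\xi\rangle\to\langle\zeta,\xi\rangle$ pointwise as $\varepsilon\downarrow0$, for every $\xi\in\Xi_0$. Suppose also that, on $[t,T']$,*
$$u(s,X_s)=u(t,x)-\int_t^s\hat f_r\,dr+\int_t^s\langle\hat Z_r,dW_r\rangle$$
*with $\hat f$ and $\hat Z$ square integrable. Then $\hat Z_s=\zeta(s,X_s)$ a.e.*

*Proof.* By the flow property and the independence of increments,
$$\langle D_\varepsilon u(s,X_s),\xi\rangle=\frac1\varepsilon\mathbb E\Big[\int_s^{s+\varepsilon}\langle\hat Z_r,\xi\rangle\, dr\,\Big|\,\mathcal F_s\Big]-\frac1\varepsilon\mathbb E\Big[\langle\xi,W_{s+\varepsilon}-W_s\rangle\int_s^{s+\varepsilon}\hat f_r\,dr\,\Big|\,\mathcal F_s\Big].$$
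The last term has $L^1$ norm at most $|\xi|(\mathbb E\int_s^{s+\varepsilon}\hat f^2)^{1/2}$, which tends to $0$. For a.e. $s$, the first term tends to $\langle\hat Z_s,\xi\rangle$ in $L^2$, by the Lebesgue differentiation theorem for Bochner integrals. Now let $\xi$ range over a countable dense subset of $\Xi_0$. ∎

**Proposition 5.** *(a) Suppose that, for each $\xi\in\Xi_0$, $\mathcal R_\varepsilon(\cdot,\cdot\,;\xi)\to0$ uniformly on compact subsets of $[0,T)\times E$. Suppose also that*
$$\limsup_{\delta\to0}|\delta|^{-1}|v(t,x+\delta G(t,x)\xi)-v(t,x)|\le\Gamma(t,x)|\xi|$$
*with $\Gamma$ locally bounded on $[0,T)\times E$. Then $\nabla^Gv$ exists, is weakly continuous, and satisfies $|\nabla^Gv|\le\Gamma$. Moreover $Z_s=\nabla^Gv(s,X_s)$ a.e., and $v$ satisfies (1.2).*

*(b) If $u$ is a mild solution and $\langle D_\varepsilon u,\xi\rangle\to\langle\nabla^Gu,\xi\rangle$ pointwise for every $\xi\in\Xi_0$, then $u=v$.*

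*Proof.* (a) By (3.3), the upper and lower limits of the difference quotient differ by at most $2\mathcal R_\varepsilon$ for every $\varepsilon$. So the derivative exists, and it is the limit of $\langle D_\varepsilon v,\xi\rangle$ uniformly on compact sets. It is therefore continuous in $(t,x)$ and linear in $\xi\in\Xi_0$.

The bound by $\Gamma$ extends the derivative to $\Xi$ and preserves weak continuity. Lemma 4 identifies $Z$. Taking expectations in (1.3) gives (1.2), with absolute convergence because $f$ is square integrable.

(b) By (1.2) and Fubini's theorem,
$$u(s,\cdot)=P_{s,s'}u(s',\cdot)+\int_s^{s'}P_{s,r}g(r,\cdot)\,dr\qquad(s\le s'<T). \tag{3.4}$$
Hence $u(s,X_s)+\int_t^sg(r,X_r)\,dr$ is a square integrable martingale on $[t,T']$, for each $T'<T$. By martingale representation and Lemma 4, its integrand is $\nabla^Gu(s,X_s)$.

So $(u(s,X_s),\nabla^Gu(s,X_s))$ solves the BSDE with generator $\psi$ on $[t,T']$. By (2.1),
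$$|u(t,x)-v(t,x)|\le C\|(u-v)(T',X_{T'})\|_2 .$$
The right side tends to $0$ as $T'\uparrow T$, since $u-v$ is continuous, has polynomial growth, and vanishes at time $T$. ∎

## 4. Proof of Theorem 1

### 4.1 A steering estimate

For $w\in L^2(0,\tau;\Xi)$, let $\Phi_\tau w=\int_0^\tau K(\tau-r)w_r\,dr$. Since $\Phi_\tau w=\mathbb E[W_A(\tau)\int_0^\tau\langle w,dW\rangle]$, we have $\Phi_\tau w\in E$ and
$$|\Phi_\tau w|_E\le C\|w\|_{L^2}. \tag{4.1}$$
The range of $\Phi_\tau$ is $\mathcal H_\tau:=Q_\tau^{1/2}H$. The norm $|h|_{\mathcal H_\tau}:=|Q_\tau^{-1/2}h|$ is the least value of $\|w\|_{L^2}$ subject to $\Phi_\tau w=h$ [14, Appendix B].

Put
$$\Lambda(t,h)=\sup_{x\in E,\ \delta\ne0}|\delta|^{-1}|v(t,x+\delta h)-v(t,x)| .$$

**Lemma 6.** *Let $\tau=T-t$, $h\in E$ and $w\in L^2(0,\tau;\Xi)$. With the convention $\infty\cdot0=0$, and with $C$ independent of $\phi$,*
$$\Lambda(t,h)\le C\Big((1+\|\phi\|_\infty)\|w\|_{L^2}+\operatorname{Lip}(\phi)\,|S(\tau)h-\Phi_\tau w|_E+\int_0^\tau|S(s)h|_E\,ds\Big).$$

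*Proof.* The process $\hat W_s=W_s+\int_t^sw_{r-t}\,dr$ is a Wiener process under an equivalent measure. Solve the forward–backward system from $(t,x)$ with this noise, and call the solution $(\hat X,\hat Y,\hat Z)$. Then $\hat Y_t=v(t,x)$ and $|\hat Y|\le M:=C(1+\|\phi\|_\infty)$.

Under $\mathbb P$, the pair $(\hat Y,\hat Z)$ solves a BSDE with driver $\psi(s,\hat X_s,\hat Y_s,\hat Z_s)-\langle\hat Z_s,w_{s-t}\rangle$. Itô's formula for $\hat Y^2$, localization and Young's inequality give
$$\mathbb E\int_t^T|\hat Z|^2ds\le CM^2(1+\|w\|_{L^2}^2).$$

We have $X^{t,x+h}_s-\hat X_s=S(s-t)h-\Phi_{s-t}w$. Apply (2.1) with $\beta_s=L|X_s^{t,x+h}-\hat X_s|_E+|\hat Z_s||w_{s-t}|$, and use (4.1). This bounds $|v(t,x+h)-v(t,x)|$ by the asserted expression plus $CM\|w\|_{L^2}^2$.

Finally, apply this bound to $(\delta h/n,\delta w/n)$ at the points $x+i\delta h/n$, $0\le i<n$, and sum over $i$. The quadratic term disappears as $n\to\infty$. ∎

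In (OU) we have $X'_s-X_s=\delta K(s-t)\xi$ and $X'_{t+\varepsilon}-\tilde X_{t+\varepsilon}=\delta h_\varepsilon$, where
$$h_\varepsilon=K(\varepsilon)\xi-\int_0^1\pi(a)K((1-a)\varepsilon)\xi\,da .$$
Apply (2.1) on $[t,t+\varepsilon]$ with $\beta_s=L|\delta||K(s-t)\xi|_E$, and then the Cauchy–Schwarz inequality in time. This gives
$$\mathcal R_\varepsilon(t,x;\xi)\le\Lambda(t+\varepsilon,h_\varepsilon)+C\sqrt\varepsilon\,\Lambda(t+\varepsilon,K(\varepsilon)\xi)+C\int_0^\varepsilon|K(s)\xi|_E\,ds. \tag{4.2}$$

### 4.2 Existence in case (a)

Lemma 6 with $w=0$ gives
$$\Lambda(s,h)\le C_\phi|h|_E,\qquad\Lambda(t,B\xi)\le C\big(\operatorname{Lip}(\phi)k(T-t)+k_1\big)|\xi| .$$
By the semigroup law, $k$ is bounded on each interval $[\tau,T]$ with $\tau>0$.

For $\xi\in\Xi_0$, the path $K(\cdot)\xi$ is continuous in $E$ on $[0,T]$, so $h_\varepsilon\to0$. By (4.2), $\mathcal R_\varepsilon\to0$ uniformly in $(t,x)$. Proposition 5(a) applies. ∎

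### 4.3 Existence in case (c)

Suppose that $\Phi_\tau w=S(\tau)h$, and extend $w$ by zero. Then $\Phi_{\tau'}w=S(\tau')h$ for all $\tau'\ge\tau$. So $c$ is nonincreasing, and Lemma 6 gives
$$\Lambda(t,B\xi)\le C\big((1+\|\phi\|_\infty)c(T-t)+k_1\big)|\xi|,$$
$$\Lambda(s,h)\le C_\phi\big(|S(\tau)h|_{\mathcal H_\tau}+|h|_E\big)\qquad(s\le T-\tau). \tag{4.3}$$

We claim that $r\mapsto K(\tau+r)\xi$ is continuous from $[0,T-\tau]$ into $\mathcal H_\tau$.

For $y\in H$ and $s\ge\tau$,
$$\tfrac d{ds}\langle Q_sy,y\rangle=|K(s)^*y|^2\le c(\tau)^2\langle Q_sy,y\rangle .$$
Hence $Q_T\le e^{c(\tau)^2T}Q_\tau$, and $\mathcal H_T$ embeds continuously in $\mathcal H_\tau$.

By (R), we can write $K(\tau)\xi=\int_0^\tau K(\sigma)w_\sigma\,d\sigma$, with $w\in L^2(\mathbb R;\Xi)$ supported in $[0,\tau]$. Then
$$K(\tau+r)\xi=\int_0^TK(\sigma)w_{\sigma-r}\,d\sigma .$$
Translations are continuous in $L^2$, so the claim follows.

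By the claim and (4.3), $\Lambda(t+\varepsilon,K(\varepsilon)\xi)$ stays bounded and $\Lambda(t+\varepsilon,h_\varepsilon)\to0$, uniformly for $t+\varepsilon\le T-\tau$. Since $\tau>0$ is arbitrary, (4.2) and Proposition 5(a) finish the proof. ∎

### 4.4 Existence in case (b)

Throughout this subsection, $\xi\in\Xi_0$ and $|\xi|\le1$.

**Step 1: kernel bounds.** Let $J(\varepsilon)=\varepsilon^{-1}\int_0^\varepsilon K(r)\xi\,dr$. Then $J(\varepsilon)\to B\xi$ as $\varepsilon\to0$, and $|J(\varepsilon)|_E\le C\varepsilon^{-1/2}$ by (4.1). Moreover
$$J(2\varepsilon)-J(\varepsilon)=\tfrac12(S(\varepsilon)-1)J(\varepsilon).$$
Analyticity gives $\|S(t)(S(\varepsilon)-1)\|\le C\varepsilon/t$. Summing over $\varepsilon=2^{-n}t$, $n\ge1$, we obtain $k(t)\le Ct^{-1/2}$. So (K) holds, and
$$|K^{(N)}(s)\xi|_E=|A^NS(s/2)K(s/2)\xi|_E\le C_Ns^{-N-1/2}.$$

Fix an integer $N>1/\alpha$. For $b\in[0,1]$, let $\pi_b$ be the polynomial of degree less than $N$ such that $\int_0^1\pi_b(a)q(a)\,da=q(-b)$ for all polynomials $q$ of degree less than $N$. The $\pi_b$ are uniformly bounded on $[0,1]$. For $0<\eta<\sigma$ and $\sigma+b\eta\le T$, Taylor's formula gives
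$$\Big|K(\sigma+b\eta)\xi-\int_0^1\pi_b(a)K(\sigma-a\eta)\xi\,da\Big|_E\le C\eta^N(\sigma-\eta)^{-N-1/2}. \tag{4.4}$$

**Step 2: approximation.** Let $\phi_j(x)=\inf_y\{\phi(y)+2^j|x-y|_E\}$. Then
$$\operatorname{Lip}(\phi_j)\le2^j,\qquad\|\phi_j\|_\infty\le\|\phi\|_\infty,\qquad\|\phi_j-\phi\|_\infty\le C2^{-j\alpha}.$$
Case (a) applies to the corresponding functions $v_j$. By (2.1), $\|v_j-v\|_\infty\le C2^{-j\alpha}$.

Fix $T'<T$. Constants may now depend on $T'$ and $\phi$, but not on $j$. Put
$$\eta=2^{-j/N},\qquad\varepsilon=\eta^2,$$
with $j\geq 0$ so large that $3\eta\le T-T'$. Let $t\le T'$ and $i\in\{j,j+1\}$. We estimate the terms of (4.2) for $v_i$, **using the weight $\pi=\pi_0$**.

First, (4.4) and the bound on $k$ give
$$|S(s)h_\varepsilon|_E\le Cs^{-1/2}\min\{1,(\varepsilon/s)^N\}.$$
Lemma 6 with $w=0$ then yields
$$\Lambda(t+\varepsilon,h_\varepsilon)\le C(2^j\varepsilon^N+\sqrt\varepsilon)\le C\eta .$$

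Next, apply Lemma 6 at time $t+\varepsilon$ with
$$h=K(\varepsilon)\xi,\qquad w_r=\eta^{-1}\pi_\eta(r/\eta)\,\xi\,1_{\{r\le\eta\}} .$$
By (4.4) with $b=\eta$ and $\sigma=T-t-\varepsilon$, we have $|S(\sigma)h-\Phi_\sigma w|_E\le C\eta^N$. Hence
$$\Lambda(t+\varepsilon,K(\varepsilon)\xi)\le C(\eta^{-1/2}+2^j\eta^N+1)\le C\eta^{-1/2}.$$

Thus $\mathcal R_\varepsilon\le C\eta^{1/2}$, and (3.3) gives $|\nabla^Bv_i-D_\varepsilon v_i|\le C\eta^{1/2}$. Combining this with (3.1) for $v_{j+1}-v_j$, we obtain
$$\sup_{[0,T']\times E}|\nabla^Bv_{j+1}-\nabla^Bv_j|\le C\big(2^{-j/(2N)}+2^{-j(\alpha-1/N)}\big).$$

**Step 3: the limit.** The last bound is summable in $j$. So $\nabla^Bv_j$ converges uniformly on each $[0,T']\times E$. The limit $\zeta$ is weakly continuous and bounded on these sets. Passing to the limit in
$$v_j(t,x+\delta B\xi)-v_j(t,x)=\int_0^\delta\langle\nabla^Bv_j(t,x+aB\xi),\xi\rangle\,da$$
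shows that $\zeta=\nabla^Bv$.

By (2.1), $Z^j\to Z$ in $L^2$, so $Z_s=\nabla^Bv(s,X_s)$ a.e. Taking expectations in (1.3) gives (1.2). ∎

### 4.5 Uniqueness

Let $u$ be a mild solution, not necessarily Lipschitz. We verify the hypothesis of Proposition 5(b).

Fix $t<t+\varepsilon\le T'<T$, $x\in E$ and $\xi\in\Xi_0$. Put $\gamma=\sup_{[0,T']\times E}|g|$, which is finite. Let $r_i=t+i\varepsilon/n$, and add a jump $\frac\varepsilon nB\xi$ to the state at each of $r_1,\dots,r_n$:
$$X^n_r=X_r+\frac\varepsilon n\sum_{i\ge1,\ r_i\le r}S(r-r_i)B\xi,\qquad t\le r\le t+\varepsilon .$$
Between consecutive jumps, $\mathbb Eu(r,X^n_r)$ changes by at most $\gamma\varepsilon/n$, by (3.4). At the $i$-th jump it changes by
$$\frac\varepsilon n\int_0^1\mathbb E\big\langle\nabla^Bu\big(r_i,X^n_{r_i}-a\tfrac\varepsilon nB\xi\big),\xi\big\rangle\,da .$$
The spatial argument is within $C_\xi\varepsilon$ of $X_{r_i}$, and $\langle\nabla^Bu,\xi\rangle$ is bounded and continuous on $[0,T']\times E$. So the integral tends to $\langle\nabla^Bu(t,x),\xi\rangle$ as $\varepsilon\to0$, uniformly in $i$ and $n$.

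Sum these changes and let $n\to\infty$. Then $X^n_{t+\varepsilon}\to X_{t+\varepsilon}+\int_0^\varepsilon K(r)\xi\,dr$. Put
$$U=u(t+\varepsilon,X_{t+\varepsilon})-u(t,x),\qquad\Delta=\langle\xi,W_{t+\varepsilon}-W_t\rangle,\qquad\mathcal E=e^{\Delta-\varepsilon|\xi|^2/2}.$$
The Cameron–Martin formula gives
$$\big|\mathbb E[U\mathcal E]-\varepsilon\langle\nabla^Bu(t,x),\xi\rangle\big|\le\gamma\varepsilon+o(\varepsilon).$$
We also have
$$|\mathbb EU|\le\gamma\varepsilon,\qquad\mathbb E[U\Delta]=\varepsilon\langle D_\varepsilon u(t,x),\xi\rangle,\qquad\|\mathcal E-1-\Delta\|_2=O(\varepsilon),\qquad\|U\|_2\to0 .$$
Therefore
$$\limsup_{\varepsilon\to0}\big|\langle D_\varepsilon u(t,x)-\nabla^Bu(t,x),\xi\rangle\big|\le2\gamma .$$
The bound does not depend on $\xi$. Replacing $\xi$ by $\lambda\xi$ and letting $\lambda\to\infty$ shows that the left side is $0$. By Proposition 5(b), $u=v$. ∎

## 5. Proof of Theorem 3

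**Lipschitz bound.** For solutions starting from $(t,x)$ and $(t,x')$, apply (2.1) with
$$\beta_s=(1+|Z_s|)\hat\beta_s,\qquad\hat\beta_s=L(1+|X_s|+|X'_s|+|Y_s|)^m|X_s-X'_s| .$$
Hölder's inequality gives
$$\Big\|\int_t^T\beta\,ds\Big\|_2\le C\Big\|\Big(\int_t^T(1+|Z|)^2ds\Big)^{1/2}\Big\|_4\,\sup_s\|\hat\beta_s\|_4 .$$
By the moment bounds of Section 2, for some $q$,
$$\big\|\sup|Y-Y'|\big\|_2+\Big(\mathbb E\int_t^T|Z-Z'|^2ds\Big)^{1/2}+\sup_s\|\hat\beta_s\|_4\le C(1+|x|+|x'|)^q|x-x'|. \tag{5.1}$$
So $v$ satisfies (1.4). This also supplies the function $\Gamma$ of Proposition 5(a).

**Comparison of the two perturbations.** Fix $\xi$, and let $(t,x)$ range over a compact subset of $[0,T)\times H$. Constants may depend on $\xi$ and on this set, but not on $\varepsilon$ or on $\delta$, where $|\delta|\le\varepsilon$. Put $h=G(t,x)\xi$ and
$$\theta_\varepsilon=\sqrt\varepsilon+\Big(\int_0^\varepsilon\kappa^2\Big)^{1/2},\qquad\rho_\varepsilon=\sup_{0\le a,b\le\varepsilon}\big\|S(a)G(t+b,X_{t+b})\xi-h\big\|_2 .$$
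The map $(a,b,t,x)\mapsto S(a)G(t+b,X^{t,x}_{t+b})\xi$ is continuous into $L^2(\Omega;H)$. Hence $\rho_\varepsilon\to0$ uniformly on the compact set.

Under $\mathbb P$, the process $\tilde X$ solves the mild equation with the additional term
$$V_s=\frac\delta\varepsilon\int_t^sS(s-r)G(r,\tilde X_r)\xi\,dr .$$
The moments of $\tilde X$ are bounded uniformly for $|\delta|\le\varepsilon$, by the Cameron–Martin formula. So $\|V_s\|_2\le C|\delta|$. Gronwall's lemma with the integrable kernel $1+\kappa^2$ gives $\|\tilde X_s-X_s\|_2\le C|\delta|$ on $[t,t+\varepsilon]$. We also have $\|X'_s-X_s\|_2\le C|\delta|$.

Inserting these bounds into the mild equations yields
$$\|X'_{t+\varepsilon}-X_{t+\varepsilon}-\delta S(\varepsilon)h\|_2+\|\tilde X_{t+\varepsilon}-X_{t+\varepsilon}-V_{t+\varepsilon}\|_2\le C|\delta|\theta_\varepsilon .$$
Moreover $|S(\varepsilon)h-h|\le\rho_\varepsilon$. Replacing $\tilde X$ by $X$ inside $V$ gives
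$$\|V_{t+\varepsilon}-\delta h\|_2\le|\delta|\rho_\varepsilon+C\delta^2\varepsilon^{-1}\int_0^\varepsilon\kappa .$$
Thus
$$\limsup_{\delta\to0}\frac{\|X'_{t+\varepsilon}-X_{t+\varepsilon}-\delta h\|_2+\|\tilde X_{t+\varepsilon}-X_{t+\varepsilon}-\delta h\|_2}{|\delta|}\le C(\theta_\varepsilon+\rho_\varepsilon). \tag{5.2}$$

**Existence.** By (1.4) and (5.2), the first term of $\mathcal R_\varepsilon$ is at most $C(\theta_\varepsilon+\rho_\varepsilon)$. For the second term, (5.1) and the Cauchy–Schwarz inequality give
$$\mathbb E\int_t^{t+\varepsilon}|f'-f|\,ds\le\mathbb E\int_t^{t+\varepsilon}\big(L|Y'-Y|+L|Z'-Z|+(1+|Z|)\hat\beta\big)\,ds\le C\sqrt\varepsilon\,|\delta| .$$
So $\mathcal R_\varepsilon\to0$ uniformly on compact sets, and Proposition 5(a) applies.

**Uniqueness.** Let $u$ be a mild solution. In the difference quotient for (3.2), replace $\tilde X_{t+\varepsilon}$ by $X_{t+\varepsilon}+\delta G(t+\varepsilon,X_{t+\varepsilon})\xi$. By (1.4), (5.2), the definition of $\rho_\varepsilon$ and dominated convergence,
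$$\big|\langle D_\varepsilon u(t,x),\xi\rangle-\mathbb E\langle\nabla^Gu(t+\varepsilon,X_{t+\varepsilon}),\xi\rangle\big|\le C(\theta_\varepsilon+\rho_\varepsilon).$$
The function $\langle\nabla^Gu,\xi\rangle$ is continuous, and it has polynomial growth by (1.4). So the expectation tends to $\langle\nabla^Gu(t,x),\xi\rangle$. Proposition 5(b) gives $u=v$. ∎

## 6. Proof of Theorem 2

When $\psi=l(t,x)$, the function $v$ depends linearly on the datum $d=(\phi,l)$, and continuously in the supremum norm. Suppose that $v$ is a mild solution for every $d$ in a Banach space whose norm dominates the supremum norm.

For $\xi\in\Xi_0$, the functional $d\mapsto\langle\nabla^Bv(t,0),\xi\rangle$ is a pointwise limit of continuous functionals, so it is continuous. For $|\xi|\le1$ these functionals are pointwise bounded. The uniform boundedness principle gives
$$|\nabla^Bv(t,0)|\le C_t\|d\|. \tag{6.1}$$

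For $\ell\in E^*$, put $\sigma_\tau(\ell)^2=\mathbb E\,\ell(W_A(\tau))^2$. A Gaussian computation gives
$$\frac d{d\delta}\Big|_{\delta=0}P_{t,t+\tau}[\sin\ell](\delta B\xi)=e^{-\sigma_\tau(\ell)^2/2}\,\ell(K(\tau)\xi). \tag{6.2}$$

**(i)** Use the bounded Lipschitz norm on the data. For $\|\ell\|\le1$, the exponential in (6.2) is at least some $c_0>0$. Taking $\phi=\sin\ell$, $l=0$ and $t=T-\tau$ in (6.1) gives $k(\tau)<\infty$.

Now let $\xi\in\Xi_0$ with $|\xi|\le1$. Choose a step function $s\mapsto\ell_s$ with $\|\ell_s\|\le1$ and $\ell_s(K(s)\xi)\ge|K(s)\xi|_E-1$. Taking $\phi=0$, $l(s,x)=\sin\ell_s(x)$ and $t=0$ gives
$$c_0\int_0^T|K(s)\xi|_E\,ds-T\le C,$$
with $C$ independent of $\xi$. Hence $k_1<\infty$.

**(ii)** This is the classical argument for the strong Feller property. Use the supremum norm, and take $\phi=\sin(\lambda\langle\cdot,y\rangle_H)$. By (6.1) and (6.2),
$$\lambda\,e^{-\lambda^2|Q_\tau^{1/2}y|^2/2}\,|K(\tau)^*y|\le C_\tau\qquad\text{for all }\lambda>0,\ y\in H.$$
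Optimizing in $\lambda$ gives $|K(\tau)^*y|\le\sqrt e\,C_\tau|Q_\tau^{1/2}y|$. This is equivalent to (R) [14, Appendix B].

**(iii)** Let $H=L^2(\mathbb R)$, $S(t)x=x(\cdot+t)$ and $\Xi=\mathbb R$. For $n\ge1$, choose $r_n\in(0,1]$ with $\omega(r_n)\ge8^nr_n$. Put
$$e_n=r_n^{-1}1_{[0,r_n^2]},\qquad B1=b=\sum_n2^{-n}e_n,\qquad\ell_n=\langle\cdot,S(T)e_n\rangle .$$
Then $\|\ell_n\|=1$ and $\ell_n(S(T)b)\ge2^{-n}$. Young's convolution inequality gives $\sigma_T(\ell_n)\le\|b\|_{L^2}\|e_n\|_{L^1}\le r_n$.

Let $\chi(a)=\max(-1,\min(1,a))$, and define
$$\phi(x)=\sum_n2^{-n-1}\omega(r_n)\,\chi\big(\ell_n(x)/r_n\big).$$
Concavity gives $\omega(r)\min(1,d/r)\le\omega(d)$. So $\phi$ is bounded and has modulus $\omega$.

Each function $\delta\mapsto P_{0,T}[\chi(\ell_n/r_n)](\delta b)$ is nondecreasing. Its derivative at $0$ is
$$r_n^{-1}\,\ell_n(S(T)b)\;\mathbb P\big(|\ell_n(W_A(T))|<r_n\big)\ge2^{-n-1}r_n^{-1}.$$
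Consequently, for every $n$,
$$\liminf_{\delta\downarrow0}\frac{v(0,\delta b)-v(0,0)}\delta\ge4^{-n-1}8^n .$$
So $v(0,\cdot)$ has no finite derivative along $b$ at $0$.

**(iv)** Take $H=\ell^2$, $A=\operatorname{diag}(-n)_{n\ge1}$ and $B1=(1/n)_{n\ge1}$. Condition (R) would give $|p(t)|\le c(t)\|p\|_{L^2(0,t)}$ for every finite linear combination $p$ of the functions $e^{-ns}$. This is impossible, because these combinations are dense in $C[0,t]$. ∎

## 7. Consequences and examples

**Corollary 7 (Hamiltonians of arbitrary growth).** *Let $A,F,G$ be as in (M), with $G$ independent of $x$, and let $\phi$ be Lipschitz. Let $\psi$ be Borel and $L$-Lipschitz in $(x,y)$, with $\psi(\cdot,0,0,0)$ bounded. Suppose that $\psi$ is Lipschitz in $z$ on each ball, uniformly in $(t,x,y)$. Then (1.1) has exactly one mild solution that is Lipschitz in $x$ uniformly in $t$.*

*Proof.* In $\psi$, replace $z$ by its projection onto the ball of radius $n$. Theorem 3 gives a solution $v_n$. Since the noise is additive, $|X^{t,x}_s-X^{t,x'}_s|\le C|x-x'|$ a.s.

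The difference of the two BSDEs has driver $a(Y-Y')+\langle b,Z-Z'\rangle+\beta$, where $|a|\le L$, $b$ is bounded, and $|\beta|\le C|x-x'|$. Removing $b$ by Girsanov's theorem shows that $\operatorname{Lip}v_n(t,\cdot)\le C_0$, with $C_0$ independent of $n$. So $|\nabla^Gv_n|\le LC_0$, and the truncation is inactive for $n\ge LC_0$.

Any two Lipschitz solutions solve the same truncated equation for large $n$, so they coincide. ∎

Now let $\mathcal U\subset\Xi$ be bounded, and let $g_0$ be bounded and Borel on $\mathcal U$. Put
$$\psi_0(z)=\inf_{a\in\mathcal U}\{g_0(a)+\langle z,a\rangle\},\qquad\psi=\psi_0(z)+l(t,x).$$
For a predictable $\mathcal U$-valued control $a$, let $X^a$ be the state driven by $dW^a=dW+a\,ds$. Its cost is
$$J(t,x,a)=\mathbb E\Big[\phi(X^a_T)+\int_t^T\big(l(s,X^a_s)+g_0(a_s)\big)\,ds\Big].$$

**Corollary 8 (verification).** *In any of the cases of Theorem 1, or in the setting of Theorem 3, put $\zeta_s=\nabla^Gv(s,X^a_s)$. Then*
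$$J(t,x,a)=v(t,x)+\mathbb E\int_t^T\big(g_0(a_s)+\langle\zeta_s,a_s\rangle-\psi_0(\zeta_s)\big)\,ds .$$
*Hence $J\ge v$, with equality exactly when $a_s$ attains the infimum in $\psi_0(\zeta_s)$ a.e.*

*Proof.* Under the Girsanov measure $\mathbb Q$, the pair $(X^a,W^a)$ has the law of $(X,W)$. So (1.3) and the identification of $Z$ give
$$v(t,x)=\phi(X^a_T)+\int_t^T\big(l(s,X_s^a)+\psi_0(\zeta_s)\big)\,ds-\int_t^T\langle\zeta_s,dW_s+a_s\,ds\rangle .$$
The variable $(\int|\zeta|^2)^{1/2}$ lies in $L^2(\mathbb Q)$, and hence in $L^1(\mathbb P)$ because $a$ is bounded. So the stochastic integral has zero $\mathbb P$-mean. Taking expectations gives the identity. ∎

**Example: a state with memory.** Brownian motion together with its past is an Ornstein–Uhlenbeck process in $\mathbb R\times L^2(-1,0)$, with $K(t)1=(1,1_{[-t,0]})$ for $t<1$. The second component of every $\Phi_tw$ is continuous, so (R) fails and [1] does not apply. Theorem 1(a) covers all bounded Lipschitz costs on this space.

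**Example: the heat equation of [1].** Take $E=C[0,1]$, the Neumann Laplacian, and noise and control on a subinterval. The semigroup is analytic, so (K) holds by §4.4. Theorem 1(b) covers all bounded Hölder final costs without using controllability. The null controllability recalled in [1] gives (R), so Theorem 1(c) covers all bounded continuous final costs.
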